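# Three Abelian states suffice: stochastic sandpiles and sums of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selig proved that the recurrent states of the stochastic sandpile model on a complete graph are the lattice points in the convex hull of the recurrent states of the Abelian model. We prove that each of them is the unweighted average of three Abelian recurrent states with the same number of grains. Two states do not suffice, even with arbitrary weights. The main step is that, for every $k\ge3$, each lattice point of the $k$-th dilate of the permutohedron is a sum of $k$ permutations. It follows that Borda manipulation, which is NP-hard for two manipulators, takes polynomial time for three or more. We also determine all graphs on which Selig's convex hull theorem holds.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$ and $x(A)=\sum_{i\in A}x_i$. Let $\varepsilon_i$ be the $i$-th unit vector. Inequalities between vectors are coordinatewise. A *permutation* is a vector whose coordinates are $0,1,\dots,n-1$ in some order. Repetitions are allowed in all sums and averages.

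### 1.1. Recurrent states

Let $G$ be a connected loopless multigraph on $[n]\cup\{0\}$, with sink $0$. Let $e(A)$ be the number of edges with both ends in $A$. A vector $c\in\mathbb Z^n$ is *stable* if $0\le c_i<\deg_G(i)$ for all $i$.

The recurrent states of the Abelian model are called *deterministically recurrent* (DR). Those of the stochastic model of Chan, Marckert and Selig [3] are called *stochastically recurrent* (SR). Denote the two sets by $\mathrm{Det}(G)$ and $\mathrm{Sto}(G)$. We use only the following known descriptions [11, §§2.2–2.3], in which $c$ is stable and $\mathrm{in}_O$ is the in-degree vector of an orientation $O$.

* $c$ is DR if and only if $c\ge \mathrm{in}_O$ for some acyclic orientation $O$ of $G-0$.
* $c$ is SR if and only if $c\ge \mathrm{in}_O$ for some orientation $O$ of $G-0$. Equivalently, $c(A)\ge e(A)$ for all $A\subseteq[n]$.

The *level* of a recurrent state is $\ell(c)=c([n])-e([n])\ge0$. For the complete graph the two sets are
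$$
\begin{aligned}
\mathrm{Det}_n&=\{c\in\{0,\dots,n-1\}^n:\ c\ge\pi\text{ for some permutation }\pi\},\\
\mathrm{Sto}_n&=\{c\in\{0,\dots,n-1\}^n:\ c(A)\ge\tbinom{|A|}2\text{ for all }A\subseteq[n]\}.
\end{aligned}
$$

### 1.2. Previous results

**Sandpiles.** The main theorem of Selig [11, §4] is
$$
\mathrm{Sto}_n=\operatorname{conv}(\mathrm{Det}_n)\cap\mathbb Z^n. \tag{1}
$$
He also proves it at each fixed level. Carathéodory's theorem then expresses each SR state using at most $n$ DR states, with unspecified weights. I know of no earlier bound independent of $n$. Selig shows by example that the analogue of (1) fails for some graphs. Selig and Zhu [12] later described the SR states of complete bipartite graphs by inequalities and Ferrers diagrams.

**Sums of permutations.** Every sum $x$ of $k$ permutations satisfies
$$
x(A)\ge k\binom{|A|}{2}\quad\text{for all }A\subseteq[n],\qquad x([n])=k\binom n2. \tag{2}
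$$
These conditions define the $k$-th dilate of the permutohedron. By standard polymatroid theory, each integer solution is a sum of $k$ *lattice points* of the permutohedron. It need not be a sum of $k$ *vertices*. Counterexamples are $(1,1,1)$ for $k=1$ and $(3,3,3,7,7,7)$ for $k=2$; see Davis and Schroeder [5]. In fact, recognising sums of two permutations is NP-complete, by Yu, Hoogeveen and Lenstra [13].

The abstract and introduction of the preprint [6] announce a majorization criterion for Borda totals with no restriction on the number of ballots. These examples show that (2) does not characterise sums of permutations in that generality. We do not use [6].

Mao, Wang and Wang [10] proved a continuous analogue of what we need. For $k\ge3$, the possible laws of a sum of $k$ standard uniform random variables are characterised by convex order. Their theorem suggested the threshold three here, but it does not give an exact statement about permutations.

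**Borda manipulation.** The problem is polynomial for one manipulator [1] and NP-hard for two [2, 4]. For general coalition size $k$, there are algorithms that use one extra manipulator [14] or incur an additive score error $O(k\sqrt{n\log n})$ [9].

### 1.3. New results

Our main theorem replaces the convex combinations in (1) by averages of three states.

**Theorem 1.**

1. For all $n\ge1$ and $k\ge3$, every lattice point of $k\cdot\operatorname{conv}(\mathrm{Det}_n)$ is a sum of $k$ DR states whose levels differ pairwise by at most one.
2. A vector $c\in\mathbb Z^n$ belongs to $\mathrm{Sto}_n$ if and only if
$$c=\tfrac13\big(c^{(1)}+c^{(2)}+c^{(3)}\big)\qquad\text{with } c^{(1)},c^{(2)},c^{(3)}\in\mathrm{Det}_n.$$
The three states can be chosen with the same level as $c$, and found in polynomial time.
3. Three is optimal. For every $n\ge11$, some state in $\mathrm{Sto}_n$ is not a convex combination of two DR states.

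It rests on the following result.

**Theorem 2.** Let $k\ge3$. An integer vector is a sum of $k$ permutations if and only if it satisfies (2). The permutations can be found in time polynomial in $n$ and $k$.

Corollary 8 applies this to solve Borda manipulation exactly for every $k\ge3$. Finally, we determine how far (1) extends.

**Theorem 3.** For a connected loopless multigraph $G$, the equality $\mathrm{Sto}(G)=\operatorname{conv}(\mathrm{Det}(G))\cap\mathbb Z^n$ holds if and only if every cycle of $G-0$ contains at least two neighbours of the sink. Two parallel edges count as a cycle.

We use König's theorem that a regular bipartite multigraph is a disjoint union of perfect matchings. Using it to forget which permutation supplies which entry is the idea behind the relaxed manipulation matrices of [4]. Our chains of exchanges are in the spirit of M. Hall's argument for abelian groups [7]. The reduction to unit transfers is classical majorization [8].

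## 2. Moving one unit in a sum of three permutations

A *deal* on $\{0,\dots,m\}$ is a 3-regular bipartite multigraph. One side consists of the *values* $0,\dots,m$, and the other of $m+1$ *hands*. Its edges are called *cards*. Thus each card $f$ has a value $|f|$ and belongs to one hand. Each hand has three cards, and each value appears on three cards.

The *score* of a hand is the sum of the values of its cards. By König's theorem, the score vectors of deals on $\{0,\dots,n-1\}$ with hand set $[n]$ are exactly the sums of three permutations.

To move a unit of score between hands, we will raise some cards by one and lower others by one. The difficulty is that no card may play both roles. The first lemma supplies disjoint sets $U$ and $D$ of cards that may go up and down, respectively.

**Lemma 4.** Let $K$ be a connected component of a deal. Let $p,q$ be values in $K$, possibly equal, and let $f$ be a card of value $q$. There are disjoint sets $U,D$ of cards of $K$ such that:

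* (a) each hand of $K$ has either exactly one card in each of $U,D$, or no card in either;
* (b) each value of $K$ other than $p$ occurs exactly once in $U$, and $p$ does not occur in $U$;
* (c) each value of $K$ other than $q$ occurs exactly once in $D$, and $q$ does not occur in $D$;
* (d) if $p\ne q$, then $f\in U$.

*Proof.* Split the edges of $K$ into perfect matchings $M_1,M_2,M_3$ with $f\in M_3$. Direct $M_1$ from hands to values, and direct $M_2\cup M_3$ from values to hands. Both $M_1\cup M_2$ and $M_1\cup M_3$ are unions of directed cycles, where length two is allowed. Every edge therefore lies on a directed cycle. As $K$ is connected, the digraph is strongly connected.

Let $C$ be the cycle of $M_1\cup M_2$ through $q$. Define a directed trail $Q$ as follows. Start at $p$, follow its $M_3$-edge, and then follow a shortest directed path, possibly empty, to a vertex of $C$. Let $z$ be the final vertex.

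The first edge of $Q$ is in $M_3$, and every later edge has its tail outside $C$. So $Q$ shares no edge with $C$. The only edge entering a value on $C$ is an edge of $C$, so $z$ is a hand. Let $P$ be the directed path in $C$ from $q$ to $z$.

The trails $P$ and $Q$ are edge-disjoint. Each alternates between edges outside and inside $M_1$, beginning and ending outside $M_1$. Hence, in the symmetric difference $N=M_1\triangle(P\cup Q)$, a vertex $w$ has degree
$$1+\mathbf 1_{w=p}+\mathbf 1_{w=q}+2\cdot\mathbf 1_{w=z}.$$
In the complement $F=E(K)\setminus N$, it has degree
$$2-\mathbf 1_{w=p}-\mathbf 1_{w=q}-2\cdot\mathbf 1_{w=z}.$$
Thus $F$ is a vertex-disjoint union of cycles and, if $p\ne q$, one path joining $q$ to $p$.

Orient $F$ afresh, directing each cycle cyclically and the path from $q$ to $p$. Let $U$ consist of the edges of $F$ now directed from values to hands, and let $D=F\setminus U$. This gives (a)–(c).

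Suppose that $p\ne q$. The card $f$ is in $M_3$, so it is not in $M_1\cup P$. In the original orientation its tail is $q$, which lies on $C$ and differs from $p$, so $f\notin Q$. Therefore $f\in F$. It is the first edge of the path from $q$ to $p$, which gives (d). ∎

**Lemma 5.** In a deal on $\{0,\dots,m\}$, let $v$ be a hand with a card of value $m$, and let $0\le b<m$. There is a sequence of distinct cards
$$d_0,\ u_1,d_1,\ \dots,\ u_r,d_r\qquad(r\ge0)$$
such that $d_0$ belongs to $v$, $|d_r|=b+1$, and for $1\le l\le r$:

* $u_l$ and $d_l$ belong to the same hand;
* $|u_l|=|d_{l-1}|-1$.

*Proof.* Let $f$ be a card of value $m$ in $v$, and let $K^*$ be the component containing it.

*Step 1: choosing $U$ and $D$.* Set $p_1=b$. Given $p_a$, proceed as follows.

* If $p_a=-1$, stop.
* If $p_a\in K^*$, set $K_a=K^*$ and $q_a=m$, and stop.
* Otherwise, let $K_a$ be the component containing $p_a$, let $q_a$ be its least value, and set $p_{a+1}=q_a-1$.

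In the last case $p_{a+1}<q_a\le p_a$, so the process stops. The components $K_a$ are distinct, since each later one contains a value smaller than all values of each earlier one.

Apply Lemma 4 to each $K_a$ with the values $p_a,q_a$. If $K_a=K^*$, use the card $f$, noting that $p_a\le b<m=q_a$. Otherwise use any card of value $q_a$. In each remaining component, take $U$ and $D$ to be two disjoint perfect matchings, with $f\in U$ if that component is $K^*$.

Taking unions over all components gives disjoint sets $U,D$ such that:

* (i) each hand has exactly one card in each of $U,D$, or none in either;
* (ii) each value occurs at most once in $U$ and at most once in $D$;
* (iii) $f\in U$, and the value $b$ does not occur in $U$;
* (iv) if $0\le t\le m-2$, and either $t=b$ or $t$ occurs in $U$, then $t+1$ occurs in $D$.

Only (iv) needs checking. Suppose $0\le t\le m-2$ and $t+1$ does not occur in $D$. Then $t+1=q_a$ for some $K_a\ne K^*$. So $t=p_{a+1}$, which is less than $b$ and does not occur in $U$.

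*Step 2: building the sequence backwards.* Set $t_0=b$. As long as $t_l\le m-2$, let $d^{(l)}$ be the card of $D$ with value $t_l+1$. Let $u^{(l)}$ be the card of $U$ in the same hand, and set $t_{l+1}=|u^{(l)}|$. These cards exist by (iv) and (i).

By (i) and (ii), the rule $t_l\mapsto t_{l+1}$ is injective. By (iii), it never produces $t_0$. Hence the $t_l$ are distinct, and the process stops at some $t_s\in\{m-1,m\}$. Since $U\cap D=\varnothing$, the cards in the list
$$u^{(s-1)},d^{(s-1)},\ \dots,\ u^{(0)},d^{(0)}$$
are distinct. The list is empty if $s=0$.

If $t_s=m-1$, then $f$ is not in the list, because $f\in U$ and no $t_l$ equals $m$. Put $f$ at the front.

If $t_s=m$, then $s\ge1$ and $u^{(s-1)}=f$ by (ii) and (iii). So $d^{(s-1)}$ belongs to $v$. Delete the first card of the list.

In both cases we obtain the required sequence. ∎

Lemma 5 needs the giving hand to hold a card of the highest value. We remove this restriction by truncating the deal.

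**Lemma 6 (transfer lemma).** Let $x$ be the score vector of a deal on $\{0,\dots,n-1\}$. Suppose that $i\ne j$ and that some card of hand $i$ has greater value than some card of hand $j$. Then $x-\varepsilon_i+\varepsilon_j$ is the score vector of a deal, which can be found in polynomial time.

*Proof.* Let $b$ be the value of that card of $j$, and put $y=x-\varepsilon_i$. A *position of height $m$* consists of a deal on $\{0,\dots,n-1\}$ and a hand $v\ne j$ such that:

* the score vector is $y+\varepsilon_v$;
* $j$ has a card of value $b$;
* the largest value in $v$ is $m$, and $m>b$.

The given deal with $v=i$ is a position. From any position we will construct either a deal with score vector $y+\varepsilon_j$, or a position of greater height. Since heights are at most $n-1$, this suffices.

Fix a position of height $m$. Call a hand *low* if it is not $j$ and all its values are at most $m$. In particular, $v$ is low.

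There are $3(m+1)$ cards of value at most $m$, and each low hand has three of them. So the number of such cards outside the low hands is divisible by three. Group them arbitrarily into triples. These triples and the low hands form an auxiliary deal on $\{0,\dots,m\}$. Apply Lemma 5 to this deal, with $v$ and $b$, to obtain $d_0,u_1,d_1,\dots,u_r,d_r$.

If some $u_l$ is not in a low hand, let $s$ be the least such index. Otherwise, put $s=r+1$ and let $u_s$ be a card of value $b$ in $j$. In both cases the cards
$$d_0,\ u_1,d_1,\ \dots,\ u_{s-1},d_{s-1}$$
lie in low hands, which are hands of the actual deal. The card $u_s$ belongs, in the actual deal, to a hand $w$ that is not low. In particular, all these cards are distinct.

In the actual deal, exchange the values of $d_{l-1}$ and $u_l$ for each $l=1,\dots,s$. Every value still occurs three times. Each $d_{l-1}$ goes down by one, and each $u_l$ goes up by one. For $1\le l<s$, the changes to $u_l$ and $d_l$ cancel within their common hand. So the new score vector is
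$$(y+\varepsilon_v)-\varepsilon_v+\varepsilon_w=y+\varepsilon_w.$$

If $w=j$, we are done. Otherwise the cards of $j$ are unchanged. Since $w$ was not low, it has a card of value greater than $m$, and that card is also unchanged. The new deal and the hand $w$ form a position of greater height.

There are at most $n$ rounds. Each requires only connected components, perfect matchings and shortest paths in graphs with at most $3n$ edges. ∎

## 3. Sums of permutations

**Proof of Theorem 2.** Necessity is clear. For sufficiency, let $x$ satisfy (2), and assume without loss of generality that $x_1\le\dots\le x_n$.

We maintain a vector $y$, written as a sum of $k$ permutations, such that
$$y([t])\le x([t])\qquad(1\le t\le n). \tag{3}$$
Initially $y=k\,(0,1,\dots,n-1)$.

Suppose $y\ne x$. Let $j$ be the first index with $y_j\ne x_j$. By (3), $y_j<x_j$. Since the totals agree, there is a first index $i$ with $y_i>x_i$, and $i>j$. Then
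$$y_i>x_i\ge x_j>y_j.$$
So one of the $k$ permutations, say $\pi$, has $\pi_i>\pi_j$. Apply Lemma 6 to the deal formed by $\pi$ and any two of the other permutations. This writes $y'=y-\varepsilon_i+\varepsilon_j$ as a sum of $k$ permutations.

By the choice of $i$ and $j$, inequality (3) is strict for $j\le t<i$. Hence $y'$ also satisfies (3). Moreover, $\|y'-x\|_1=\|y-x\|_1-2$. After at most $k\binom n2$ steps we reach $x$. ∎

The applications use a standard polymatroid fact.

**Lemma 7.** If $x\in\mathbb Z^n$ satisfies $x(A)\ge k\binom{|A|}2$ for all $A$, then some integer vector $y\le x$ satisfies (2).

*Proof.* First replace each $x_i$ by $\min(x_i,k(n-1))$. This preserves the inequalities, since adding one element to a set raises $k\binom{|A|}2$ by at most $k(n-1)$. Then lower coordinates one unit at a time for as long as the inequalities can be maintained. Coordinates stay nonnegative, so the process ends at some $y$.

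Every index now lies in a *tight* set, meaning a set $A$ with $y(A)=k\binom{|A|}2$. The function $A\mapsto\binom{|A|}2$ is supermodular, so a union of tight sets is tight. Hence $[n]$ is tight. ∎

The inequalities can be tested by sorting, so this procedure takes polynomial time.

In a Borda election with candidates $0,\dots,n$, each ballot awards the scores $0,\dots,n$ in some order. In the unweighted coalitional manipulation problem, the candidates have current scores $s_0,\dots,s_n$. The question is whether $k$ further ballots can make candidate $0$ a winner.

**Corollary 8.** Let $k\ge3$, and let $g_1\le\dots\le g_n$ be the numbers $s_0+kn-s_i$, for $i\in[n]$, in sorted order. A successful manipulation exists if and only if
$$g_1+\dots+g_t\ge k\binom t2\qquad(1\le t\le n).$$
The ballots can be found in time polynomial in $k$ and the input size. To require a unique winner, subtract one from each $g_i$.

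*Proof.* We may assume that every new ballot ranks candidate $0$ first. After relabelling the other candidates, the question is whether some sum of $k$ permutations is at most $g$. The inequalities are necessary by (2). They are sufficient by Lemma 7 and Theorem 2. ∎

Together with [1, 2, 4], this shows that two is the only coalition size for which the problem is NP-hard, unless P = NP.

## 4. Proof of Theorem 1

The following lemma lets us equalise levels.

**Lemma 9.** If $c,c'\in\mathrm{Det}_n$ and $\ell(c)>\ell(c')$, then there is an index $i$ such that $c-\varepsilon_i$ and $c'+\varepsilon_i$ are both DR.

*Proof.* Relabel so that $c_1\le\dots\le c_n$. Then $c_i\ge i-1$ for all $i$. Let $I=\{i:c_i\ge i\}$, which is nonempty because $\ell(c)>0$. For $i\in I$ we have $c-\varepsilon_i\ge(0,1,\dots,n-1)$, so $c-\varepsilon_i$ is DR.

Let $h=\max I$. Stability gives $h<n$, and $h\le c_h\le c_{h+1}=h$. Thus $c_h=c_{h+1}$, and by symmetry $c-\varepsilon_{h+1}$ is also DR. Put $R=I\cup\{h+1\}$ and $r=|R|=|I|+1$.

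If $i\in I$ and $i\le t\le c_i$, then $c_t\ge c_i\ge t$, so $t\in I$. Therefore
$$\ell(c)=\sum_{i\in I}(c_i-i+1)\le\sum_{i\in I}|\{t\in I:t\ge i\}|=\binom r2 .$$
If $c'_i=n-1$ for every $i\in R$, then
$$\ell(c')\ge r(n-1)+\binom{n-r}2-\binom n2=\binom r2\ge \ell(c),$$
a contradiction. So some $i\in R$ has $c'_i<n-1$, and this $i$ works. ∎

**Part 1.** Let $x$ be a lattice point of $k\cdot\operatorname{conv}(\mathrm{Det}_n)$. Then
$$x_i\le k(n-1)\ \text{ for all }i,\qquad x(A)\ge k\binom{|A|}2\ \text{ for all }A. \tag{4}$$
We use only (4). By Lemma 7 and Theorem 2, there are $k$ permutations whose sum is at most $x$. They are DR states.

While the sum is less than $x_i$ in some coordinate $i$, some summand has $i$-th coordinate less than $n-1$. Add one to that coordinate. The summand remains DR, and eventually the sum is $x$.

While two summands have levels differing by at least two, apply Lemma 9 to them. This preserves the sum and decreases the sum of the squares of the levels. The process ends, after polynomially many steps, with levels differing by at most one.

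**Part 2.** An integer average of DR states satisfies the inequalities defining $\mathrm{Sto}_n$. Conversely, if $c\in\mathrm{Sto}_n$, then $x=3c$ satisfies (4) with $k=3$. The construction above writes $3c$ as a sum of three DR states in polynomial time. Their levels are integers that sum to $3\ell(c)$ and differ by at most one. So all three equal $\ell(c)$.

**Part 3.** Let
$$c=(1,1,1,\ 5,5,5,5,\ 8,8,8,8,\ 11,12,\dots,n-1),$$
where the last block is empty if $n=11$. The first eleven partial sums are
$$1,\ 2,\ 3,\ 8,\ 13,\ 18,\ 23,\ 31,\ 39,\ 47,\ 55.$$
So $c([t])\ge\binom t2$ for all $t$, with equality for $t=3$ and $t\ge11$. As $c$ is nondecreasing and stable, it is SR of level zero. It is not a permutation, so it is not DR.

Suppose that $c=\lambda\pi+(1-\lambda)\sigma$ with $\pi,\sigma\in\mathrm{Det}_n$ and $0<\lambda<1$. Every inequality that is tight for $c$ is tight for both $\pi$ and $\sigma$. Thus both are permutations. Both take the values $\{0,1,2\}$ on the first three coordinates and $\{3,\dots,10\}$ on the next eight.

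On the first three coordinates we have $\lambda(\pi-c)=-(1-\lambda)(\sigma-c)$, and both $\pi-c$ and $\sigma-c$ have Euclidean norm $\sqrt2$ there. Hence $\lambda=\frac12$. It follows that $\pi_i\equiv\sigma_i\pmod2$ for all $i$.

Consequently, $\pi$ and $\sigma$ take the values $\{3,5,7,9\}$ on the same four coordinates. The sum of $c$ over those coordinates is then $24$. But each of these four entries of $c$ is $5$ or $8$, so their sum is $2$ modulo $3$. This is a contradiction. ∎

## 5. Proof of Theorem 3

Put $H=G-0$ and $\mathcal P=\operatorname{conv}(\mathrm{Det}(G))$. Every lattice point $c$ of $\mathcal P$ is stable and satisfies $c(A)\ge e(A)$ for all $A$, so it is SR. It remains to decide when $\mathrm{Sto}(G)\subseteq \mathcal P$.

**Sufficiency.** Assume that every cycle of $H$ contains two neighbours of the sink. Let $X$ be the set of stable vectors of the form $\mathrm{in}_O$, where $O$ is an orientation of $H$.

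Suppose that $c=\mathrm{in}_O\in X$ and that $O$ has a directed cycle. Choose distinct neighbours $u,w$ of the sink on this cycle. Reversing the part from $u$ to $w$ gives the in-degree vector $c+\varepsilon_u-\varepsilon_w$. Reversing the other part instead gives $c-\varepsilon_u+\varepsilon_w$. Both vectors are stable, because $\deg_H<\deg_G$ at $u$ and $w$. So $c$ is the midpoint of two distinct points of $X$.

Every vertex of $\operatorname{conv}(X)$ therefore comes from an acyclic orientation and is DR. Hence $X\subseteq\mathcal P$.

The affine map that replaces coordinate $i$ by $\deg_G(i)-1$ sends $\mathrm{Det}(G)$ into itself, so it sends $\mathcal P$ into itself. By convexity, $\mathcal P$ is closed under raising coordinate $i$ to any value at most $\deg_G(i)-1$. Every SR state is a stable vector lying above a point of $X$, so it belongs to $\mathcal P$.

**Necessity.** Suppose that a cycle $C$ of $H$ contains at most one neighbour of the sink. Choose $r\in V(C)$ so that no other vertex of $C$ is adjacent to the sink.

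Let $B\cup\{0\}$, with $B\subseteq[n]$, be the vertex set of the component of $G-V(C)$ containing the sink. Put $A=[n]\setminus B$. No vertex of $A\setminus\{r\}$ is adjacent to the sink. Since $G$ is connected, every vertex of $A$ is joined to $C$ by a path in $G[A]$.

Orient $G$ as follows.

* Direct $C$ cyclically.
* Choose a spanning forest of $G[A]$ whose roots are the vertices of $C$, and direct it towards the roots.
* Direct a spanning tree of $G[B\cup\{0\}]$, and all edges at the sink, towards the sink.
* Direct all edges between $B$ and $A$ into $A$.
* Direct the remaining edges arbitrarily.

Every non-sink vertex has an outgoing edge. So the in-degree vector $c$ on $[n]$ is stable, and hence SR. It satisfies
$$c([n])=e([n]),\qquad c(B)=e(B),\qquad c_r<\deg_H(r).$$

Suppose that $c$ is a convex combination of DR states with positive weights, and let $c'$ be any one of them. Then $c'$ also satisfies the two equalities. The first gives $c'=\mathrm{in}_{O'}$ for an acyclic orientation $O'$ of $H$. The second shows that $O'$ directs every edge between $B$ and $A$ into $A$.

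By acyclicity, some $v\in A$ has no outgoing edge within $A$. Then $c'_v=\deg_H(v)$. Stability forces $v$ to be adjacent to the sink, so $v=r$. Every state in the combination therefore has $c'_r=\deg_H(r)$, contradicting $c_r<\deg_H(r)$. ∎

For example, the convex hull theorem holds for every complete multipartite graph, with any choice of sink. In such a graph the non-neighbours of the sink form an independent set, and every cycle has at least two vertices outside that set.
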